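# All bilinear relations of the discrete Painlevé tau-functions of the $E_8$ gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all bilinear relations among the tau-functions of the 5d $\mathrm{SU}(2)$ theories with $N_f=8$ (the E-string) and $N_f=7$, with no bound on the magnetic fluxes or on the number of terms. The first coefficient of the partition function alone excludes every three-term relation other than those of Ohta, Ramani and Grammaticos. Taking the E-string blowup equations as input, we then show that the products $\tau_{\lambda/2+v}\tau_{\lambda/2-v}$ with $|v|^2\le N$ span a space of dimension exactly $2N$. A combination of these products vanishes to all orders if and only if its principal part vanishes, so the bootstrap of Kim and Wang terminates at an explicit order. We obtain infinitely many further relations, including ones at the total fluxes where the three-term bootstrap finds none.

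## 1 Introduction

Discrete Painlevé equations can be written as Hirota relations among tau-functions on a lattice. For the elliptic equation at the top of Sakai's classification [1], the lattice is $E_8$, and the relations are the three-term equations of Ohta, Ramani and Grammaticos [2,3]. Kajiwara, Masuda, Noumi, Ohta and Yamada identified these tau-functions with defining polynomials of exceptional curves on a nine-point blowup of $\mathbb P^2$ [4].

Painlevé tau-functions also arise as Fourier series of gauge theory partition functions, in four [5] and five [6,7] dimensions. Kim and Wang [8] proposed a bootstrap that finds the bilinear relations of such series from their leading terms. They applied it to $\mathrm{SU}(2)$ with $N_f\le 8$ flavors, and Gu and Majtara extended the method to Wilson loops [9].

The bootstrap of [8] uses a three-term ansatz and scans a bounded set of fluxes. For the E-string it finds relations when the total flux has norm 4, and none when the total flux is zero or a root. The surviving relations are checked to third order. This leaves open what lies beyond the scan, what longer relations exist, and how many orders guarantee that a relation is exact.

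We answer these questions for the two theories with $E_8$ symmetry, $N_f=8$ and $N_f=7$. Write a product of total flux $\lambda$ as $\Pi_v=\tau_{\lambda/2+v}\tau_{\lambda/2-v}$, and let $Q=e^{-\varphi}$, where $\varphi$ is the Coulomb parameter.

1. For unbounded fluxes, the only possible three-term relations are those of [2] (Theorem 1).
2. For the E-string, a homogeneous polynomial of any degree in the tau-functions vanishes as soon as its principal part in $Q$ does (Theorem 2).
3. The $\Pi_v$ with $|v|^2\le N$ span a space of dimension $2N$, and the partition function through order $Q^N$ determines all their relations (Theorem 3). The number of independent relations grows like $N^4$. Three-term relations account for at most six of them at each total flux.

Theorem 1 needs only the known first coefficient of the partition function. Theorems 2 and 3 also use the E-string blowup equations [10], which we assume and do not prove. They enter only to establish the three-term relations of [8] to all orders.

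We borrow two techniques. Section 3.2 adapts the convolution argument of Shchechkin [11], and section 3.3 builds on the dictionary of [4]. For $N\le2$, the spaces of sections that appear there are those of the Cox rings of del Pezzo surfaces [12].

Section 2 fixes the inputs. Section 3 bounds the space of relations from both sides, and section 4 gives the classification with examples. Section 5 concludes. The appendices contain the proof of a lemma and the treatment of flux for the elliptic modulus.

## 2 Painlevé-gauge correspondence for the $E_8$ theories

### 2.1 Partition functions on the $\Omega$-background

Let $E_8$ denote the root lattice and $\Delta$ its 240 roots. The masses are $\mu\in\mathbb C^8$. The E-string also has a modulus $\mu_0$, and we put $p=e^{-\mu_0}$. Define

$$\theta(x)=\sum_{n\in\mathbb Z+\frac12}(-1)^{n-\frac12}p^{n^2/2}e^{nx},\qquad \vartheta_r(x)=\sum_{j\equiv r\ (2)}p^{j^2/4}e^{jx}\quad(r=0,1).$$

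A sign $\pm$ inside a theta function or a bracket $[\,\cdot\,]$ denotes the product over both signs. Multiplying the series gives

$$\theta(x\pm y)=\vartheta_1(x)\vartheta_0(y)-\vartheta_0(x)\vartheta_1(y).\tag{2.1}$$

We also need $\chi(\mu)=\sum_{\beta\in\Delta}e^{\beta\cdot\mu}$ and $\Theta(\mu)=\sum_{\alpha\in E_8}p^{|\alpha|^2/2}e^{\alpha\cdot\mu}=1+p\chi+O(p^2)$.

We use three inputs, in the conventions of [8].

**(I) Leading terms** [8,13,14]. In the self-dual background $(\epsilon,-\epsilon)$, the partition function is $\hat Z=e^{\mathcal E}Z$, where $Z(Q,\mu)=1+\sum_{k\ge1}Z_k(\mu)Q^k$ has meromorphic coefficients. The leading data are

$$N_f=8:\quad \mathcal E=-\frac{1}{\epsilon^2}\Big(\frac{\mu_0\varphi^2}{2}-\frac{|\mu|^2\varphi}{2}+\frac{\epsilon^2\varphi}{2}\Big),\qquad Z_1=\frac{\Theta(\mu)}{\eta^6\,\theta(\epsilon)^2},$$

$$N_f=7:\quad \mathcal E=-\frac{1}{\epsilon^2}\Big(\frac{\varphi^3}{6}-\frac{|\mu|^2\varphi}{2}+\frac{5\epsilon^2\varphi}{12}\Big),\qquad Z_1=\frac{\chi(\mu)+8+4\cosh\epsilon}{4\sinh^2(\epsilon/2)}.$$

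Here $|\mu|^2=\mu\cdot\mu$ and $\eta$ is the Dedekind function. For $N_f=8$, $p^{k/2}Z_k$ is a power series in $p$.

**(II) Blowup equations** [10]. The refined E-string coefficients $Z_k(\mu;\epsilon_1,\epsilon_2)$ are regular at generic points of $\epsilon_1+\epsilon_2=0$. For every $\beta\in\Delta$ they satisfy

$$\begin{aligned}\sum_{k+l=K}&\theta\big(\beta\cdot\mu+(1-k)\epsilon_1+(1-l)\epsilon_2\big)\,Z_k(\mu+\epsilon_1\beta;\epsilon_1,\epsilon_2-\epsilon_1)\\ &\times Z_l(\mu+\epsilon_2\beta;\epsilon_1-\epsilon_2,\epsilon_2)=\theta(\beta\cdot\mu+\epsilon_1+\epsilon_2)\,Z_K(\mu;\epsilon_1,\epsilon_2).\end{aligned}\tag{2.2}$$

These equations were tested at low string number in [10]. See [15] for a stable-pair approach to blowup equations.

**(III) Decoupling** [14,16]. Put $q=e^{-\epsilon}$ and $Z_{\rm h}(x)=\prod_{a\ge1}(1+xq^a)^a$. The E-string series factorizes as $Z=Z_{\rm h}(Qp^{-1/2})\,Z'$, where $Z'$ is a power series in $p$ and $Q_7=Qp^{1/2}$. At $p=0$, $Z'$ is the $N_f=7$ series in the variable $Q_7$. We use this only in section 4.2.

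### 2.2 Tau-functions and their products

The tau-functions of [8] are

$$\tau_\alpha=\sum_{n\in\mathbb Z+\frac12}s^n\,\hat Z(\varphi+n\epsilon,\mu+\epsilon\alpha),\qquad\alpha\in E_8 .$$

For the E-string one may also shift $\mu_0$ by $b_0\epsilon$, with $b_0\in\mathbb Z$. A *bilinear relation* is a finite linear relation among distinct products of two tau-functions, valid order by order in $s$ and $Q$. Its coefficients are meromorphic in the masses and $\epsilon$, and independent of $s$ and $\varphi$.

A product of total flux $(b_{\rm tot},\lambda)$ carries the prefactor $\exp(-b_{\rm tot}\varphi^2/2\epsilon+\varphi\,\mu\cdot\lambda/\epsilon)$. For generic $\mu$, the ratio of two different prefactors is not a power of $Q$. Every relation therefore splits into relations of fixed total flux, which is the condition argued in [8] from modularity. Appendix B shows that a product whose factors have different $b_0$ never occurs in a relation. After shifting $\mu_0$, we may thus set $b_0=0$.

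Fix $\lambda\in E_8$. The products of this total flux are

$$\Pi_v=\tau_{\lambda/2+v}\,\tau_{\lambda/2-v},\qquad v\in(\lambda/2+E_8)/\pm .$$

Put $\nu=\mu+\epsilon\lambda/2$ and $y=\nu\cdot v$. Let $\varpi=p$ for $N_f=8$ and $\varpi=Q$ for $N_f=7$, and define $A^{(m)}_{v,r}$ by

$$\sum_{m\ge0}A^{(m)}_{v,r}Q^m=\sum_{j\equiv r\ (2)}\varpi^{(j^2-r)/4}e^{jy}\,Z(Qe^{-j\epsilon/2},\nu+\epsilon v)\,Z(Qe^{j\epsilon/2},\nu-\epsilon v).\tag{2.3}$$

We set $A^{(m)}_{v,r}=0$ for $m<0$. For the E-string, (2.3) reads

$$A^{(m)}_{v,r}=p^{-r/4}\sum_{k+l=m}Z_k(\nu+\epsilon v)\,Z_l(\nu-\epsilon v)\,\vartheta_r\big(y-\tfrac{k-l}{2}\epsilon\big).\tag{2.4}$$

Since $\mathcal E$ is cubic, $\mathcal E(x+h)+\mathcal E(x-h)=2\mathcal E(x)+\mathcal E''(x)(h,h)$. Taking $h=\epsilon(j/2,v)$, we find that the coefficient of $s^M$ in $\Pi_v$ is

$$e^{2\mathcal E(\varphi,\nu)}\,\varpi^{r/4}\,Q^{-|v|^2}\sum_m A^{(m)}_{v,r}Q^m,\qquad r\equiv M+1\ (2),$$

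evaluated at $\varphi+M\epsilon/2$. Hence $\sum_v\Lambda_v\Pi_v=0$ if and only if

$$\sum_v\Lambda_v\,A^{(|v|^2-n)}_{v,r}=0\qquad\text{for } r=0,1\text{ and all } n\in\tfrac14|\lambda|^2+\mathbb Z.\tag{2.5}$$

We call the finitely many nontrivial equations with $n\ge0$ the *principal equations*.

A *shell* is a value $n$ taken by $|v|^2$. Let $w(n)$ count the pairs $\pm v$ in it. The lattice has $240\sigma_3(m)$ vectors of norm $2m$. The Weyl group permutes transitively the 120 classes in $E_8/2E_8$ containing a root, and also the 135 classes containing a vector of norm 4. This gives three types of total flux:

| type | class of $\lambda$ mod $2E_8$ | shells $n$ | $w(n)$ |
|---|---|---|---|
| 0 | zero | $0,2,4,\dots$ | $120\,\sigma_3(n/2)$, and $w(0)=1$ |
| 2 | a root | $\frac12,\frac32,\frac52,\dots$ | $\sigma_3(2n)$ |
| 4 | norm 4 | $1,2,3,\dots$ | $\frac89\big(\sigma_3(2n)-\sigma_3(n/2)\big)$ |

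Here $\sigma_3$ is the sum of cubes of divisors, taken to be zero on non-integers.

Two different pairs in the shell $n=1$ are orthogonal, because $v\pm v'$ are nonzero lattice vectors. This shell is therefore an orthonormal frame, a $C_8$-frame in the language of [3].

## 3 Bilinear relations of tau-functions

### 3.1 Constraints from the first coefficient

Let $[x]=p^{-1/8}\theta(x)$ for $N_f=8$, and $[x]=2\sinh(x/2)$ for $N_f=7$. The following lemma uses only (I). It is proved in Appendix A.

**Lemma.** *Fix a shell $n$. Consider the matrix with one row $\big(A^{(0)}_{v,0},A^{(0)}_{v,1},A^{(1)}_{v,0},A^{(1)}_{v,1}\big)$ for each pair $\pm v$ in it.*

*(a) For two different pairs, the minor in the first two columns is $[y'\pm y]\ne0$.*

*(b) If $n\ge\frac32$, every $3\times3$ minor in the first three columns is nonzero.*

*(c) If $\lambda$ has type 0 and $n\ge4$, the matrix has rank four.*

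**Theorem 1.** *Assume (I). No bilinear relation has one or two terms. A relation with three terms has total flux of type 4 and is proportional to*

$$\sum_{(i,j,k)\text{ cyclic}}[y_j\pm y_k]\;\tau_{\lambda/2+v_i}\tau_{\lambda/2-v_i}=0,\qquad y_i=\nu\cdot v_i,\tag{3.1}$$

*where $v_1,v_2,v_3$ are orthonormal.*

*Proof.* Let $n$ be the highest shell in the relation. The equations (2.5) with index $n$ involve only that shell. By (a), the shell must contain at least three terms.

If there are three terms in all, they therefore lie in one shell, and (a) fixes their coefficients as in (3.1). The equation with index $n-1$ and $r=0$ then contradicts (b), unless $n<\frac32$. The shells $0$ and $\frac12$ contain only one pair each, so $n=1$. ∎

For $\lambda=2e_8$, (3.1) is the relation found in [8].

**Proposition 1.** *Assume (I), and let $N>0$ be a shell. The principal equations on the unknowns $\Lambda_v$ with $|v|^2\le N$ have rank at least $2N$.*

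*Proof.* The shell $n$ enters only equations of index at most $n$, so the system is block triangular.

For types 2 and 4, use the two equations of index $n$ for the shell $n$. The shell $\frac12$ contributes rank one, and every other shell contributes two by (a).

For type 0, use the equations of indices $n$ and $n-1$ for each shell $n\ge2$. The shell $2$ contributes at least three by (b), and each higher shell contributes four by (c). The shell $0$ contributes one more.

In each case the total is at least $2N$. ∎

### 3.2 Three-term relations from the blowup equations

**Proposition 2.** *Assume (I) and (II). For the E-string, (3.1) holds to all orders.*

*Proof.* Let $v_1,\dots,v_8$ be the frame. Take $v\in\{v_1,v_2,v_3\}$ and $u\in\{v_4,v_5\}$, so that $u+v$ and $u-v$ are orthogonal roots.

Write (2.2) for $\beta=u+v$ and multiply it by $\theta((u-v)\cdot\mu+\epsilon_1)$. Expand the second partition function by applying (2.2) again, now with $\beta=u-v$, masses $\mu+\epsilon_2(u+v)$ and background $(\epsilon_1-\epsilon_2,\epsilon_2)$. Set $\mu=\nu-\epsilon_1u$, and combine the two theta functions by (2.1). The result is

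$$\sum_{m+j=K}\{x_{m,j},B^{(m)}_v\}\,Z_j\big(\nu+(2\epsilon_2-\epsilon_1)u;\epsilon_1-2\epsilon_2,\epsilon_2\big)=\{x_{0,0},B^{(0)}_v\}\,Z_K(\nu-\epsilon_1u;\epsilon_1,\epsilon_2).\tag{3.2}$$

Here $\{x,B\}=\vartheta_1(x)B_0-\vartheta_0(x)B_1$ and $x_{m,j}=\nu\cdot u+\frac{\epsilon_2}2-\frac{m\epsilon_1}2-j\epsilon_2$, and

$$\begin{aligned}B^{(m)}_{v,r}=\sum_{k+l=m}&\vartheta_r\Big(\nu\cdot v+\frac{\epsilon_2-k\epsilon_1+l(\epsilon_1-2\epsilon_2)}{2}\Big)\,Z_k(\nu+\epsilon_1v;\epsilon_1,\epsilon_2-\epsilon_1)\\&\times Z_l\big(\nu+(2\epsilon_2-\epsilon_1)v;\epsilon_1-\epsilon_2,2\epsilon_2-\epsilon_1\big).\end{aligned}$$

The vector $v$ enters (3.2) only through $B_v$, and $B_v$ does not depend on $u$.

Put $F^{(m)}=\sum_{\rm cyc}\theta(y_j+y_k+\epsilon_2)\theta(y_j-y_k)B^{(m)}_{v_i}$. By (2.1), these coefficients are the $2\times2$ minors of the matrix $B^{(0)}_{v_i,r}$. Hence $F^{(0)}=0$.

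Suppose that $F^{(m)}=0$ for all $m<K$. Then (3.2) gives $\{x_{K,0},F^{(K)}\}=0$ for both $u=v_4$ and $u=v_5$. The determinant of these two equations is $\theta(x\pm x')\neq0$ up to sign, where $x,x'$ are the two values of $x_{K,0}$. So $F^{(K)}=0$, and by induction all $F^{(m)}$ vanish.

Finally set $\epsilon_1=\epsilon$ and $\epsilon_2=0$. Both backgrounds in $B$ become self-dual, and $B^{(m)}_{v,r}=p^{r/4}A^{(m)}_{v,r}$ by (2.4). This proves (2.5) for the coefficients in (3.1). ∎

### 3.3 Constraint from the Sakai surface

In this subsection $N_f=8$. We fix very general complex values of $(\mu_0,\mu,\epsilon)$ with $\operatorname{Re}\mu_0>0$. In particular, these parameters and $2\pi i$ are linearly independent over $\mathbb Q$. Ranks at such a point equal ranks over the field of meromorphic functions.

Put $z+i\pi=\log s-\mu_0\varphi/\epsilon+|\mu|^2/2\epsilon-\epsilon/2$. Summing over the dynamical flux gives $\tau_\alpha=i\,e^{\mathcal E+\varphi\mu\cdot\alpha/\epsilon}\,t_\alpha$, where

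$$t_\alpha=Q^{-|\alpha|^2/2}\sum_{k\ge0}Q^kZ_k(\mu+\epsilon\alpha)\;\theta\big(z+\mu\cdot\alpha+\tfrac{\epsilon}{2}|\alpha|^2-k\epsilon\big).\tag{3.3}$$

At fixed degree and total flux, the $\tau_\alpha$ and the $t_\alpha$ satisfy the same polynomial relations.

**Theorem 2.** *Assume (I) and (II).*

*(a) Let $F$ be a polynomial in the $t_\alpha$, homogeneous of degree $d\ge1$ and total flux $\lambda$. If $Q^{|\lambda|^2/2d}F$ contains only positive powers of $Q$, then $F=0$.*

*(b) For every shell $N>0$, the $\Pi_v$ with $|v|^2\le N$ span at most $2N$ dimensions.*

The proof realizes the $t_\alpha$ as sections of line bundles on a surface. The main step is to show that the equation of the anticanonical curve becomes a nonzero constant. This is what links products from different shells.

**Step 1: the surface.** Let $\mathcal M(d,c)$ be the space of meromorphic functions with

$$f(z+2\pi i)=(-1)^df(z),\qquad f(z+\mu_0)=(-p^{-1/2}e^z)^d\,e^c f(z).$$

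Then $\theta(z+c)\in\mathcal M(1,c)$, and $(d,c)$ is additive under products. For $d>0$, the entire functions in $\mathcal M(d,c)$ form a space of dimension $d$. For $d=0$, a nonzero entire function exists only if $c\in\Gamma=2\pi i\mathbb Z+\mu_0\mathbb Z$. For $d=c=0$ it is constant.

The Picard lattice of a nine-point blowup of $\mathbb P^2$ has basis $H,E_1,\dots,E_9$. Put $\delta=3H-\sum_iE_i$. The orthogonal complement of $E_9$ and $\delta$ is the lattice $E_8$ with reversed sign. Write a class as $D=dE_9+\lambda+\ell\delta$, so that $d=D\cdot\delta$, and define

$$c(D)=\mu\cdot\lambda+\ell\epsilon,\qquad n(D)=\ell-\frac{|\lambda|^2}{2d}\quad(d>0).$$

Then $D^2=2d\,n(D)-d^2$. The classes with $d=1$ and $D^2=-1$ are $L_\alpha=E_9+\alpha+\frac12|\alpha|^2\delta$. We write $t_L=t_\alpha$ for $L=L_\alpha$.

Embed $\mathbb C/\Gamma$ as a plane cubic, using the entire functions in $\mathcal M(3,c(H))$. Blow up the nine points $z=-c(E_i)$. Call the resulting surface $S$ and the strict transform of the cubic $C$. The class of $C$ is $\delta$.

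For $D=aH-\sum m_iE_i$, we realize $R_D=H^0(S,D)$ inside $\mathbb C[U_0,U_1,U_2,x_{E_1}^{\pm1},\dots,x_{E_9}^{\pm1}]$. Its elements are $f(U)\prod_i x_{E_i}^{-m_i}$, where $f$ is a form of degree $a$ with multiplicity at least $m_i$ at the $i$-th point.

Restriction to $C$ substitutes the embedding for $U$, and $\theta(z+c(E_i))$ for $x_{E_i}$. It is a multiplicative map, $\operatorname{res}$, from $R_D$ to the entire functions in $\mathcal M(d,c(D))$. Its kernel is $\xi R_{D-\delta}$, where $\xi\in R_\delta$ is the equation of $C$.

**Step 2: effective classes.** Let $B\ne C$ be an irreducible curve. If $B\cdot\delta=0$, restricting its equation gives $c(B)\in\Gamma$. Genericity then forces $B=0$, which is impossible. So $d=B\cdot\delta\ge1$. Adjunction gives $B^2\ge d-2$, and hence

$$n(B)\ge\frac{d^2+d-2}{2d}.$$

Thus $n(B)\ge0$ always, and $n(B)\ge1$ when $d\ge2$. The function $n$ is superadditive by the Cauchy–Schwarz inequality, and $n(D+\delta)=n(D)+1$. Therefore

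$$R_D\ne0,\ d>0\quad\Longrightarrow\quad n(D)\ge0.\tag{3.4}$$

Each $L=L_\alpha$ is effective by Riemann–Roch. It has $d=1$ and $n=0$, so it is an irreducible $(-1)$-curve. We normalize its equation $x_L$ by $\operatorname{res}x_L=\theta(z+c(L))$. This is the leading coefficient of $t_L$.

Let $D_n$ be the class with $d=2$, flux $\lambda$ and $n(D_n)=n$. Then $L_{\lambda/2+v}+L_{\lambda/2-v}=D_{|v|^2}$. We claim that

$$\dim R_{D_n}\le 2n\qquad(n>0).\tag{3.5}$$

Restriction gives $\dim R_{D_n}\le\dim R_{D_{n-1}}+2$, so only the lowest cases need checking. By the bounds on $n(B)$, an effective divisor in $D_n$ with $n<1$ is a sum of two $(-1)$-curves from the shell $n$. This gives:

- for type 4, $R_{D_0}=0$;
- for type 2, $\dim R_{D_{1/2}}=1$.

For type 0, $D_1=2L+\delta$ has intersection $-1$ with $L$. Hence $\dim R_{D_1}=\dim R_{L+\delta}\le\dim R_L+1=2$. This proves (3.5).

For type 4, $\operatorname{res}$ is injective on $R_{D_1}$. By (2.1), the restrictions of the $x_L$ satisfy (3.1). Therefore the $x_L$ themselves satisfy (3.1).

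**Step 3: the tau-functions as a point of the Cox ring.** The three linear forms $x_{H-E_i-E_j}x_{E_i}x_{E_j}$ with $1\le i<j\le3$ form a basis, because the first three points are not collinear. So there is a unique ring homomorphism $\psi$, with values in Laurent series in $Q$ whose coefficients are meromorphic in $z$, such that

$$\psi(x_L)=t_L\tag{3.6}$$

for the twelve classes $E_1,\dots,E_9$ and $H-E_i-E_j$ with $i<j\le3$. By (3.3) and multiplicativity, every $f\in R_D$ has

$$\psi(f)=Q^{-\ell}\sum_{k\ge0}Q^kf_k,\qquad f_k\in\mathcal M(d,c(D)-k\epsilon),\qquad f_0=\operatorname{res}f.\tag{3.7}$$

We show that (3.6) holds for every $L_\alpha$. Consider three different decompositions $L+L'$ of a class with $d=2$ and square zero. Both the $x_L$ and the $t_L$ satisfy the corresponding relation (3.1), by Step 2 and Proposition 2. Its coefficients are nonzero. So if (3.6) holds for five of the six classes, it holds for the sixth.

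Apply this to the decompositions $H-E_i=E_j+(H-E_i-E_j)$, first for $i=1,2$ and then for all $i$. This extends (3.6) from the twelve classes to all 45 classes $E_i$ and $H-E_i-E_j$.

The affine Weyl group is generated by the permutations of the $E_i$ and the reflection in $H-E_1-E_2-E_3$. The permutations preserve the set of 45 classes, and the reflection preserves the set of twelve. The extension argument applies equally to any Weyl image of the twelve classes. By induction on word length, (3.6) holds on every Weyl image of the 45 classes. The translations act transitively on the $L_\alpha$, so (3.6) holds for all of them.

**Step 4: the cubic is constant.** Take $\alpha,\alpha'$ whose difference is a root, and put $\lambda=\alpha+\alpha'$. Choose three pairs in the shell $\frac32$. Let $T\in R_{D_{3/2}}$ be the left side of (3.1) for these pairs, written in the $x_L$.

By (2.1), $\operatorname{res}T=0$. Since $R_{D_{1/2}}$ is one-dimensional,

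$$T=\kappa\,\xi\,x_{L_\alpha}x_{L_{\alpha'}},\qquad\kappa\in\mathbb C .$$

Theorem 1 shows that $\psi(T)\ne0$. Hence $\kappa\neq0$, and $\psi(\xi)=\psi(T)/(\kappa\,t_\alpha t_{\alpha'})$ is nonzero.

The coefficients of $\psi(T)$, $t_\alpha$ and $t_{\alpha'}$ are entire. So the coefficients of $\psi(\xi)$ can have poles only at $z\equiv-c(L_\alpha)$ and $z\equiv-c(L_{\alpha'})$ modulo $\Gamma$. Repeating the argument with a disjoint pair $\{\alpha,\alpha'\}$ excludes these poles as well.

By (3.7), $\psi(\xi)=\sum_kQ^{k-1}f_k$ with entire $f_k\in\mathcal M(0,(1-k)\epsilon)$. Such a function vanishes for $k\neq1$ and is constant for $k=1$. After rescaling $\xi$, we have

$$\psi(\xi)=1.\tag{3.8}$$

**Proof of Theorem 2.** By (3.6) and (3.8), $t_{\lambda/2+v}t_{\lambda/2-v}$ is the image of

$$\xi^{N-|v|^2}x_{L_{\lambda/2+v}}x_{L_{\lambda/2-v}}\in R_{D_N}.$$

Part (b) now follows from (3.5).

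For (a), insert powers of $\xi$ in the same way to write $F=\psi(f)$, with $f$ in a single space $R_D$. Suppose $F\ne0$. Divide $f$ by the largest possible power of $\xi$, which leaves $F$ unchanged. Then $\operatorname{res}f\neq0$, so by (3.7) $F$ contains the power $Q^{-\ell}$. By (3.4), $\ell\ge|\lambda|^2/2d$, which contradicts the hypothesis. ∎

The bound in (a) is attained by $F=t_\alpha^d$.

## 4 Applications

**Theorem 3.** *Assume (I) and (II), and also (III) if $N_f=7$. Fix a total flux $\lambda$ and a shell $N>0$.*

*(a) The products $\Pi_v$ with $|v|^2\le N$ span a space of dimension $2N$. They satisfy exactly $\sum_{n\le N}w(n)-2N$ linearly independent relations.*

*(b) A combination of these products vanishes to all orders if and only if its coefficients solve the principal equations. These equations involve only $Z_1,\dots,Z_{\lfloor N\rfloor}$.*

Together with section 2.2 and Appendix B, this describes every bilinear relation of the two theories.

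### 4.1 E-string and elliptic Painlevé equation

For $N_f=8$, the full system (2.5) has rank at most $2N$ by Theorem 2(b). Its subsystem of principal equations has rank at least $2N$ by Proposition 1. The two systems therefore have rank $2N$ and the same solutions, which proves Theorem 3.

The first cases are as follows.

| type | $N$ | products | dimension | relations |
|---|---|---|---|---|
| 4 | 1 | 8 | 2 | 6 |
| 4 | 2 | 72 | 4 | 68 |
| 4 | 3 | 296 | 6 | 290 |
| 2 | 3/2 | 29 | 3 | 26 |
| 2 | 5/2 | 155 | 5 | 150 |
| 0 | 2 | 121 | 4 | 117 |
| 0 | 4 | 1201 | 8 | 1193 |

The relations of [8] span the first row. By Theorem 1, the remaining relations are not linear combinations of three-term relations. The proof of Theorem 2 obtains them from (3.1) by nonlinear elimination.

**Total flux a root.** Take any three pairs in the shell $\frac32$, and put $v_0=\lambda/2$. The two equations of index $\frac32$ and the equation with $(n,r)=(\frac12,0)$ already have the full rank three. Solving them gives

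$$\sum_{\rm cyc}[y_j\pm y_k]\,\tau_{\lambda/2+v_i}\tau_{\lambda/2-v_i}=\kappa\,\tau_0\tau_\lambda,\qquad\kappa=\frac{1}{A^{(0)}_{v_0,0}}\sum_{\rm cyc}[y_j\pm y_k]\,A^{(1)}_{v_i,0}.\tag{4.1}$$

The coefficient $\kappa$ is explicit by (2.4), and it is nonzero by the Lemma. So each three-term ansatz that [8] rejects at this flux becomes an exact relation after one term is added.

**Total flux zero.** Take four roots $v_1,\dots,v_4$ that are distinct up to sign. Define

$$\Lambda_i=(-1)^i\det\big(A^{(0)}_{v_j,0},A^{(0)}_{v_j,1},A^{(1)}_{v_j,0}\big)_{j\ne i}.$$

These coefficients are nonzero by the Lemma. The three corresponding equations and the equation with $(n,r)=(0,0)$ have the full rank four. Therefore

$$\sum_{i=1}^4\Lambda_i\,\tau_{v_i}\tau_{-v_i}=\frac{\sum_i\Lambda_iA^{(2)}_{v_i,0}}{A^{(0)}_{0,0}}\;\tau_0^2.\tag{4.2}$$

### 4.2 $\mathrm{SU}(2)+7\mathbf F$

Proposition 1 holds for this theory, so it suffices to carry over the upper bound $2N$.

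For $j\equiv r \pmod 2$, put $J_\pm=(|j|\pm r)/2$. We have

$$\log Z_{\rm h}(x)=\sum_{k\ge1}\frac{(-1)^{k-1}x^k}{k\,(q^{k/2}-q^{-k/2})^2}.$$

It follows that

$$\frac{Z_{\rm h}(xq^{j/2})\,Z_{\rm h}(xq^{-j/2})}{Z_{\rm h}(xq^{r/2})\,Z_{\rm h}(xq^{-r/2})}=\prod_{a,b}(1+xq^{a+b}).$$

Here $a$ and $b$ run in unit steps over sets symmetric about zero, of sizes $J_+$ and $J_-$. There are $(j^2-r)/4$ factors.

Set $x=Qp^{-1/2}=Q_7/p$. Multiplying the product by $p^{(j^2-r)/4}$ gives $\prod_{a,b}(p+Q_7q^{a+b})$. At $p=0$ this equals $Q_7^{(j^2-r)/4}$.

Now divide the E-string series (2.3) by $Z_{\rm h}(xq^{r/2})Z_{\rm h}(xq^{-r/2})$. By (III), the quotient is a power series in $p$ and $Q_7$. At $p=0$ it is the series (2.3) for $N_f=7$.

The divisor does not depend on $v$. Replacing $Q^{-|v|^2}$ by $Q_7^{-|v|^2}$ only rescales each product. Thus all minors of size $2N+1$ in the new coefficient matrix still vanish, and they continue to vanish at $p=0$. The rank for $N_f=7$ is at most $2N$, which completes the proof of Theorem 3. ∎

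Relations (4.1) and (4.2) therefore hold in this theory too. With $X_i=2\cosh y_i$, the coefficient in (4.1) becomes

$$\kappa=\sum_{\rm cyc}(X_j-X_k)\Big(X_i^2+\sum_{\beta\in\Delta,\ |\beta\cdot v_i|=1}e^{\beta\cdot\nu}\Big).\tag{4.3}$$

To see this, decompose the roots under $E_7\times A_1$. Let $a_\pm=\sum e^{v'\cdot\nu}$, summed over the 27 vectors $v'$ of the shell $\frac32$ with $v'\cdot v=\pm\frac12$. Modulo $v$-independent multiples of $1$ and $X=2\cosh y$, the functions $G$ and $\widetilde G$ of Appendix A are

$$G\equiv(\cosh\epsilon-1)\,(X^2+e^ya_-+e^{-y}a_+),\qquad \widetilde G\equiv4\cosh(\nu\cdot v_0)\,G .$$

The first formula gives (4.3). The second shows directly that the equation with $(n,r)=(\frac12,1)$, which we did not use, gives the same $\kappa$. This is an independent check of Theorem 3.

## 5 Conclusion

For the two $E_8$ theories, the three-term relations of Kim and Wang are the only ones of that length, for all fluxes. Given the blowup equations, they are the first members of an infinite family that the principal equations determine completely. The bootstrap is exact because a nonzero polynomial in the tau-functions is a section on the Sakai surface, and such a section cannot vanish to high order along the anticanonical curve.

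Our results concern formal series in the self-dual background. We have not treated $N_f\le6$, where the anticanonical curve is reducible and each component imposes its own condition. A refined version of Theorem 3 would require a noncommutative replacement for section 3.3.

## A Proof of the lemma

Part (a) is (2.1) for $N_f=8$. For $N_f=7$, the first two columns are $1$ and $X=2\cosh y$, and $X'-X=[y'\pm y]$.

For (b) and (c), we simplify the matrix by column operations and limits, which cannot increase the rank of any set of rows. We treat $\nu$ and $\epsilon$ as independent variables. Write $b=\beta\cdot v$, and put

$$G=\sum_{\beta\in\Delta}e^{\beta\cdot\nu}\cosh\epsilon b+(X^2-2)(\cosh\epsilon-1),$$

$$\widetilde G=2\sum_{\beta\in\Delta}e^{\beta\cdot\nu}\Big(e^y\cosh\epsilon(b-\tfrac12)+e^{-y}\cosh\epsilon(b+\tfrac12)\Big).$$

For $N_f=7$, (2.3) shows that the last two columns are $2G$ and $\widetilde G$, divided by $4\sinh^2(\epsilon/2)$, up to multiples of the first two columns.

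For $N_f=8$, write $Z_1=c\,\Theta$. Then (2.4) gives

$$c^{-1}A^{(1)}_{v,0}-2A^{(0)}_{v,0}=2pG+O(p^2),\qquad c^{-1}A^{(1)}_{v,1}-2\cosh\tfrac\epsilon2\,A^{(0)}_{v,1}=p\widetilde G+O(p^2).$$

The first two columns tend to $1$ and $X$ as $p\to0$.

In both theories the rows thus reduce to $(1,X,G,\widetilde G)$. At $\epsilon=0$ we have $G=\chi$ and $\widetilde G=2\chi X$. Subtracting these and keeping the order $\epsilon^2$ reduces the rows further to

$$\big(1,\ X,\ X^2+g,\ Xg-2\sinh y\;\partial_v\chi\big),\qquad g=\partial_v^2\chi=\sum_{\beta\in\Delta} b^2e^{\beta\cdot\nu}.\tag{A.1}$$

**Proof of (b).** The minor is $\det(1,X_i,X_i^2)+\det(1,X_i,g_i)$. Every exponential $e^{\gamma\cdot\nu}$ in the second determinant has $\gamma=\beta\pm v_i$. Hence $|\gamma|\le\sqrt2+\sqrt n$.

For the first determinant, choose a generic real vector $\rho$ close to $v_1$. Since $|v_1\cdot v_j|<n$ for $j=2,3$, we may change the signs and labels of $v_2,v_3$ so that

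$$\rho\cdot v_1>\rho\cdot v_2>\rho\cdot v_3>0 .$$

Then $v_1\cdot v_2\ge0$. The leading exponential of the Vandermonde product in the direction $\rho$ has exponent $\gamma=2v_1+v_2$ and coefficient $\pm1$. It satisfies $|\gamma|\ge\sqrt{5n}$.

For $n\ge\frac32$ we have $\sqrt{5n}>\sqrt2+\sqrt n$. So this term cannot cancel.

**Proof of (c).** In orthonormal coordinates,

$$\chi=\sum_{a<a'}4\cosh\nu_a\cosh\nu_{a'}+\tfrac12\prod_a2\cosh\tfrac{\nu_a}2+\tfrac12\prod_a2\sinh\tfrac{\nu_a}2 .$$

Evaluate at $\nu=i\pi(0,0,0,0,0,1,1,1)$. Both products vanish there to order at least three. The gradient of $\chi$ is zero, and its Hessian is $\operatorname{diag}(4,4,4,4,4,-12,-12,-12)$.

For $k=0,1,2,3$, take $v\in\mathbb Z^8$ whose last three coordinates are $k$ ones followed by zeros. Choose the first five coordinates with squares summing to $n-k$, which the four-square theorem allows. Since $n$ is even, $v\in E_8$.

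For these vectors, $X=2(-1)^k$ and $g=4n-16k$. The rows (A.1) become $(1,X,4+g,Xg)$. Each of the two values of $X$ occurs with two different values of $g$, so the four rows are independent. ∎

## B Flux for the elliptic modulus

When $\mu_0$ is shifted, we read relations as formal series in $Q$ and $p$. The coefficients $\Lambda$ are then Laurent series in a fractional power of $p$.

Fix the total flux, and shift $\mu_0$ and $\mu$ by half of it. The two factors of a product then have fluxes $\pm(b,v)$, and we may take $b\ge0$. The computation of section 2.2 gives the coefficient of $s^M$, up to a common factor, as

$$\sum_{j\equiv r\ (2)}\ \sum_{k,l\ge0}p^{j^2/4}\,Q^{jb-|v|^2+k+l}\,e^{j\nu\cdot v-j(k-l)\epsilon/2}\,Z_k(\mu_0+b\epsilon,\nu+\epsilon v)\,Z_l(\mu_0-b\epsilon,\nu-\epsilon v).$$

By (I), a term with $k+l=m$ has order at least $j^2/4-m/2$ in $p$.

Suppose that a relation contains a product with $b>0$. Let $b_*$ be the largest $b$ that occurs, and let $N_*$ be the largest $|v|^2$ among the products with $b=b_*$. Consider the coefficient of $Q^{-Jb_*-N_*}$, for large $J\equiv r\pmod 2$.

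Products with $b=0$ do not contribute to it. For the others, $j<0$ and

$$|j|=\frac{Jb_*+N_*-|v|^2+m}{b}.$$

The terms with $b=b_*$, $|v|^2=N_*$ and $m=0$ equal $p^{J^2/4}e^{-J\nu\cdot v}$. Every other term has $|j|-J\ge\max(2,m/b_*)$. Its order in $p$ is therefore at least

$$\frac{J^2}4+(|j|-J)\,\frac{J-b_*}{2}\ \ge\ \frac{J^2}{4}+J-b_* .$$

For large $J$, this gap exceeds all differences between the orders of the coefficients $\Lambda$.

Among the products with $b=b_*$ and $|v|^2=N_*$, keep those whose coefficient has the lowest order in $p$. Their leading coefficients $\Lambda^{\rm lead}_v\neq0$ must satisfy

$$\sum_v\Lambda^{\rm lead}_v\,e^{-J\nu\cdot v}=0$$

for all large $J\equiv r$. The vectors $v$ are distinct, so the Vandermonde determinant makes this impossible. Hence every product in a relation has $b=0$. ∎

## References

[1] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Commun. Math. Phys. 220 (2001) 165.

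[2] Y. Ohta, A. Ramani and B. Grammaticos, *An affine Weyl group approach to the eight-parameter discrete Painlevé equation*, J. Phys. A 34 (2001) 10523.

[3] M. Noumi, *Remarks on τ-functions for the difference Painlevé equations of type $E_8$*, arXiv:1604.06869.

[4] K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta and Y. Yamada, *Point configurations, Cremona transformations and the elliptic difference Painlevé equation*, arXiv:nlin/0411003.

[5] O. Gamayun, N. Iorgov and O. Lisovyy, *Conformal field theory of Painlevé VI*, arXiv:1207.0787.

[6] M. Bershtein and A. Shchechkin, *q-deformed Painlevé τ function and q-deformed conformal blocks*, arXiv:1608.02566.

[7] M. Jimbo, H. Nagoya and H. Sakai, *CFT approach to the q-Painlevé VI equation*, arXiv:1706.01940.

[8] M. Kim and X. Wang, *Bootstrapping bilinear relations of discrete Painlevé systems from 5d gauge theories*, arXiv:2608.15756.

[9] J. Gu and I. Majtara, *Blowup Wilson loop fusion in 5d $\mathcal N=1$ SYM from Hirota hierarchy*, arXiv:2611.40854.

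[10] J. Gu, B. Haghighat, A. Klemm, K. Sun and X. Wang, *Elliptic blowup equations for 6d SCFTs. III: E-strings, M-strings and chains*, arXiv:1911.11724.

[11] A. Shchechkin, *Blowup relations on $\mathbb C^2/\mathbb Z_2$ from Nakajima–Yoshioka blowup relations*, arXiv:2006.08582.

[12] V. Batyrev and O. Popov, *The Cox ring of a del Pezzo surface*, arXiv:math/0309111.

[13] J. Kim, S. Kim, K. Lee, J. Park and C. Vafa, *Elliptic genus of E-strings*, arXiv:1411.2324.

[14] M.-x. Huang, A. Klemm and M. Poretschkin, *Refined stable pair invariants for E-, M- and [p,q]-strings*, arXiv:1308.0619.

[15] L. Zhao, *Topological string blowup equations via stable pairs*, arXiv:2608.25397.

[16] J. Minahan, D. Nemeschansky, C. Vafa and N. Warner, *E-strings and N=4 topological Yang–Mills theories*, arXiv:hep-th/9802168.
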